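# The Tree Inclusion Problem: In Linear Space and Simpler

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tree inclusion problem asks for the subtrees of an ordered, labeled tree $T$ from which a given tree $P$ can be obtained by deleting nodes. Bille and Gørtz solved it in linear space with three running times, one of which is subquadratic in the worst case. We give a short, self-contained proof of their theorem. We summarize each part of $T$ by one non-decreasing function. Placing two forests side by side composes their functions, and adding a root increases some values by one. All three running times follow from this recurrence using only arrays, lists, and table lookup, and two of them improve slightly.

## 1 Introduction

All trees are rooted, ordered, and labeled with characters from an alphabet $\Sigma$ of any size. To *delete* a node is to replace it, in the left-to-right order, by the sequence of its children. A tree $P$ is *included* in a tree $T$, written $P\sqsubseteq T$, if some sequence of deletions turns $T$ into $P$. The *tree inclusion problem* is to report every node $u$ of $T$ such that $P$ is included in the subtree $T(u)$ rooted at $u$. We write $n_S$ and $l_S$ for the number of nodes and leaves of a tree $S$, and we assume $n_P\le n_T$.

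The problem goes back to Knuth [11, exercise 2.3.2-22] and serves as a query primitive for structured documents such as XML. Kilpeläinen and Mannila [10] solved it in $O(n_Pn_T)$ time and space, and W. Chen [4] reduced the time to $O(l_Pn_T)$. The main theorem on tree inclusion in Bille's dissertation [2, Chapter 3, Theorem 5], joint work with Gørtz, gives $O(n_T)$ space and time

$$
O\Big(\min\Big\{\,l_Pn_T,\ \ n_Pl_T\log\log n_T+n_T,\ \ \frac{n_Pn_T}{\log n_T}+n_T\log n_T\Big\}\Big).
$$

We give a simpler proof of this theorem, in a slightly stronger form.

**Theorem 1.** *The tree inclusion problem for trees $P$ and $T$ can be solved deterministically in $O(n_T)$ space and time*

$$
\min\begin{cases}
O(l_Pn_T),\\
O(n_Pl_T+n_T),\\
O\!\left(\dfrac{n_Pn_T}{\log n_T}+n_T\right).
\end{cases}
$$

The model is that of [2, Chapter 3]: a unit-cost RAM with words of $\Theta(\log n_T)$ bits and the standard instructions. A label fits in a word, and space is counted in words.

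### 1.1 Techniques

Bille and Gørtz traverse $P$ and maintain sets of nodes of $T$. They must therefore navigate $T$, for which they use nearest common ancestor and tree color data structures. For the subquadratic bound they partition $T$ into clusters, build a macro tree and deterministic dictionaries, and implement five set procedures by case analysis on the types of macro nodes.

We traverse $T$ instead, and we list the nodes of $P$ level by level. For each position in this list we record how many consecutive siblings, starting there, fit into the current part of $T$. This gives a non-decreasing function, which is updated by two procedures.

The first two bounds come from storing the function in $O(l_P)$ words. For the third we store it in $O(n_P)$ bits. In level order, the lists of children appear in the same order as their parents, so both procedures only read their inputs from left to right. One general table lookup lemma then speeds them up by a logarithmic factor.

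### 1.2 Related Work

The idea of processing $T$ bottom-up while recording the matched runs of sibling subtrees of $P$ is due to Kilpeläinen [9] and W. Chen [4]. Lemma 1 is a functional form of that idea, and Section 4 may be viewed as a variant of Chen's algorithm. Our level-order layout is that of Jacobson [8]. Evaluating the most demanding child first is a classical way to save space [12]. Heavy path traversals and buckets indexed by labels are both used for the tree path subsequence problem in [2, Chapter 4]. Lemma 3 is the Four Russians technique [1], in the form used by Hopcroft, Paul, and Valiant [7] to simulate Turing machines. Our contribution is to observe that the recurrence becomes a left-to-right scan in level order, and to derive the whole theorem from it.

The journal version of the work of Bille and Gørtz [3] keeps the set procedures and the clustering, and it corrects an error in the space bound of their conference paper. It also states the second bound with $l_P$ in place of $n_P$. That variant is not part of the theorem in [2], and we do not prove it.

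Y. Chen and Y. Chen describe top-down algorithms for deciding whether $P\sqsubseteq T$. They report linear space with $O(l_Pn_T)$ time [5] and with $O(n_T\log d_P)$ time [6], where $d_P$ is the depth of $P$. We have not verified these analyses and do not use them.

### 1.3 Outline

Section 2 fixes notation, and Section 3 gives the recurrence and the traversal of $T$. Section 4 implements them with arrays. Section 5 implements them with bit strings and completes the proof of Theorem 1.

## 2 Notation and Definitions

We assume $n_T\ge2$. By radix sorting the labels in $O(n_T)$ time, we may also assume $\Sigma=\{1,\dots,2n_T\}$.

**Forests.** A *forest* is a sequence of trees, and $\theta$ is the empty forest. We write $GH$ for the concatenation of forests $G$ and $H$, and $\alpha(G)$ for the tree obtained by placing a root labeled $\alpha$ above $G$. Deletion and inclusion extend to forests, and roots may be deleted. Inclusion is transitive. Deletions in $G$ and in $H$ do not interact, and the root of $\alpha(G)$ is either deleted or kept. Hence, for every forest $F$,

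$$F\sqsubseteq GH\iff F=F_1F_2\text{ for some }F_1\sqsubseteq G\text{ and }F_2\sqsubseteq H,\tag{1}$$

$$F\sqsubseteq\alpha(G)\iff F\sqsubseteq G,\text{ or }F=\alpha(F')\text{ for some }F'\sqsubseteq G.\tag{2}$$

**Chains.** A node is a *top* if it is the root or has a sibling. Cutting the edge above each non-root top splits a tree into paths, called *chains*. The lowest node of a chain is a leaf or has at least two children. A tree $S$ therefore has fewer than $2l_S$ chains.

**The pattern sequence.** Write down the root of $P$ followed by a marker $\#\notin\Sigma$. Then, for each node of $P$ in breadth-first order, write down its children from left to right followed by a marker. The resulting sequence has $m=2n_P+1$ positions. The markers cut it into *groups*, each ending with its marker.

If position $i$ holds a node, let $\mathrm{first}(i)$ and $\mathrm{end}(i)$ be the first and last position of the group of its children. For a leaf these coincide. If position $i$ holds a marker, give both functions the values they have at $i-1$. The nodes appear in the sequence in breadth-first order, so **the functions $\mathrm{first}$ and $\mathrm{end}$ are non-decreasing**.

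For $i\le j\le m$, let $P[i,j)$ be the forest of the subtrees of $P$ rooted at positions $i,\dots,j-1$. Here a marker counts as a single node labeled $\#$.

## 3 Computing Reach Functions

The *reach function* of a forest $G$ over $\Sigma$ is

$$r_G(i)=\max\{\,j : i\le j\le m\text{ and }P[i,j)\sqsubseteq G\,\},\qquad 1\le i\le m.$$

It has three immediate properties.

- For $i\le j\le m$, we have $P[i,j)\sqsubseteq G$ iff $j\le r_G(i)$.
- It maps each group into itself, since $G$ contains no marker.
- It is non-decreasing. If $r_G(i)=i$, then $r_G(i)<r_G(i+1)$. Otherwise $P[i+1,r_G(i))\sqsubseteq G$, so $r_G(i)\le r_G(i+1)$.

A node $x$ of $P$ is *found* in $G$ if $P(x)\sqsubseteq G$. It is *ready* for $G$ if it is not found, but the forest of the subtrees of its children is included in $G$. Thus the node at position $i$ is ready iff

$$r_G(i)=i\quad\text{and}\quad r_G(\mathrm{first}(i))=\mathrm{end}(i).\tag{3}$$

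For example, $P=a(b(d)\,c)$ has the pattern sequence $a\,\#\,b\,c\,\#\,d\,\#\,\#\,\#$. The forest $G=b(d)\,c$ has reach function $(1,2,5,5,5,7,7,8,9)$. The root of $P$ is ready for $G$, since $r_G(1)=1$ and $r_G(3)=5$.

**Lemma 1.** *For all forests $G,H$ over $\Sigma$ and all $\alpha\in\Sigma$:*

1. *$r_\theta$ is the identity.*
2. *$r_{GH}(i)=r_H(r_G(i))$ for all $i$.*
3. *$r_{\alpha(G)}(i)=i+1$ if position $i$ holds a node that is labeled $\alpha$ and ready for $G$. Otherwise $r_{\alpha(G)}(i)=r_G(i)$.*

*Proof.* Part 1 holds because $\theta$ includes only itself.

By (1), $P[i,j)\sqsubseteq GH$ iff there is a $k$ with $i\le k\le r_G(i)$ and $k\le j\le r_H(k)$. Since $r_H$ is non-decreasing, the largest such $j$ is $r_H(r_G(i))$. This proves part 2.

By (2), $\alpha(G)$ includes every forest that $G$ includes. Also by (2), $P[i,j)$ is included in $\alpha(G)$ but not in $G$ exactly when $j=i+1$ and position $i$ holds a ready node labeled $\alpha$. This proves part 3. $\square$

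By Lemma 1 and (3), the following two procedures are well defined.

> $\mathrm{Join}(r_G,r_H)$: Return $r_{GH}$.
>
> $\mathrm{Root}(r_G,\alpha)$: Return $r_{\alpha(G)}$.

We use them to compute $r_{T(u)}$ for every node $u$ of $T$.

> $\mathrm{Reach}(u)$: Let $u_1,\dots,u_k$ be the children of $u$ from left to right.
>
> 1. If $k=0$, set $f:=r_\theta$. Otherwise, choose a child $u_j$ with the largest subtree.
>    - (a) Set $f:=\mathrm{Reach}(u_j)$.
>    - (b) For $i:=j+1$ to $k$, set $f:=\mathrm{Join}(f,\mathrm{Reach}(u_i))$.
>    - (c) For $i:=j-1$ down to $1$, set $f:=\mathrm{Join}(\mathrm{Reach}(u_i),f)$.
> 2. Set $f:=\mathrm{Root}(f,\mathrm{label}(u))$.
> 3. Report $u$ if $f(1)=2$. Return $f$.

The space of a function is released as soon as the function has been used as an argument.

**Lemma 2.** *Called on the root of $T$, $\mathrm{Reach}$ solves the tree inclusion problem. It creates $l_T$ copies of $r_\theta$, calls $\mathrm{Join}$ $l_T-1$ times, and calls $\mathrm{Root}$ $n_T$ times. It stores at most $\log n_T+O(1)$ functions at once. The remaining work takes $O(n_T)$ time and space, provided that $f(1)$ can be read in constant time.*

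*Proof.* By induction, $f$ is the reach function of $T(u_1)\cdots T(u_k)$ after step 1, and that of $T(u)$ after step 2. Position 1 holds the root of $P$ and position 2 holds a marker, so $f(1)=2$ iff $P\sqsubseteq T(u)$.

A node with $k\ge1$ children causes $k-1$ joins, and these numbers sum to $l_T-1$. A suspended call $\mathrm{Reach}(u)$ holds a function only during (b) and (c). The subtree being processed then has at most half as many nodes as $T(u)$. Hence at most $\log n_T$ suspended calls hold a function. The subtree sizes and the recursion stack take linear time and space. $\square$

## 4 A Simple Tree Inclusion Algorithm

In this section we obtain the first two running times.

### 4.1 Representation

Call a position *essential* if its group contains a top of $P$. Such a group consists of tops and one marker, so there are $O(l_P)$ essential positions. We represent $r_G$ by two arrays of length $O(l_P)$:

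- the values of $r_G$ at the essential positions, and
- for each chain $C$ of $P$, the number $h(C)$ of nodes of $C$ that are found in $G$.

Descendants of found nodes are found, so the found nodes of $C$ are its $h(C)$ lowest nodes. The children of a ready node are found, so only the lowest unfound node $x$ of $C$ can be ready.

If $h(C)>0$ or $x$ is a leaf, then $x$ is ready. Otherwise $x$ has at least two children. Their group is essential, so the second condition of (3) can be read from the first array. Thus there are $O(l_P)$ ready nodes, and we can list them in $O(l_P)$ time.

### 4.2 Implementation of the Procedures

**Join.** Reach functions map each group into itself, so we can compose the first arrays. By (1), a node is found in $GH$ iff it is found in $G$ or in $H$, so we take the entrywise maximum of the second arrays. This takes $O(l_P)$ time, as does creating $r_\theta$.

**Root.** The calls to $\mathrm{Root}$ for the nodes of one chain of $T$ are consecutive, and each acts on the result of the previous one. We perform them in place while keeping the ready nodes in *buckets*, one list for each label. We fill the buckets before the first call of the chain and empty them after the last. Both steps take $O(l_P)$ time by listing the ready nodes.

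> $\mathrm{Root}(r_G,\alpha)$: Move the contents of bucket $\alpha$ to a list $R$. For each $x\in R$:
>
> 1. Increment $h(C)$ for the chain $C$ containing $x$.
> 2. If $x$ is a top, increment the function value at its position. Otherwise, put the parent of $x$ in the bucket of the parent's label.

The two arrays are updated correctly by Lemma 1(3). To check the buckets, let $y$ be a node of $P$ and let $F$ be the forest of the subtrees of its children.

- If $F\sqsubseteq G$, then $y$ is found in $G$ or ready for $G$. It is ready for $\alpha(G)$ iff it is ready for $G$ and $y\notin R$.
- If $F\not\sqsubseteq G$, then $y$ is not found in $\alpha(G)$, so it is ready for $\alpha(G)$ iff $F\sqsubseteq\alpha(G)$. By (2), this holds iff $y$ has a single child and that child is in $R$.

Hence the buckets afterwards contain exactly the nodes that are ready for $\alpha(G)$. The call takes $O(1+|R|)$ time.

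### 4.3 Complexity of the Algorithm

**Theorem 2.** *The tree inclusion problem can be solved in $O(\min\{l_Pn_T,\,n_Pl_T\}+n_T)$ time and $O(n_T+l_P\log n_T)$ space.*

*Proof.* Creating and joining functions, and filling and emptying buckets, takes $O(l_Pl_T)$ time in total. This is within both bounds. It remains to bound the sum of $|R|$ over all calls to $\mathrm{Root}$.

Each call has $|R|=O(l_P)$, so the sum is $O(l_Pn_T)$. Along one chain of $T$, a node of $P$ belongs to $R$ at most once, because it is found from then on. There are $O(l_T)$ chains, so the sum is also $O(n_Pl_T)$.

The pattern sequence, the chains, and the array of buckets are set up once in $O(n_T)$ time and space. The space bound now follows from Lemma 2. $\square$

## 5 A Faster Tree Inclusion Algorithm

We now evaluate the formulas of Lemma 1 directly on bit strings, which are stored packed into words.

### 5.1 Counter Programs

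A *counter program* is a fixed finite program with a constant number of integer counters, a constant number of read-only input bit strings, and one output bit string. The counters have given initial values, and the output is initially empty. Each instruction does one of the following:

- adds one to a counter;
- branches on whether one counter is smaller than another;
- branches on the bit of an input string at the position held in a counter;
- appends a $0$ or a $1$ to the output;
- halts.

All counter values and string lengths will be $O(n_T)$. Bits outside a string are read as $0$.

**Lemma 3.** *For every counter program we can build a table in $O(n_T)$ time and space, with which any run of $t$ instructions can be executed in $O(t/\log n_T+1)$ time.*

*Proof.* Let $b\ge1$ be an integer. During $b$ instructions each counter grows by at most $b$. The next $b$ instructions are therefore determined by a *key* consisting of

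- the current instruction,
- the difference of each pair of counters, clamped to the interval $[-b-1,b+1]$, and
- for each counter and each input string, the $b+1$ bits starting at the position held in the counter.

Their *effect* consists of the instruction reached, the increase of each counter, and the bits appended. Keys and effects have at most $cb$ bits, for a constant $c$ that depends only on the program.

Take $b=\lceil(\log n_T)/(2c)\rceil$. Then there are $O(\sqrt{n_T})$ keys, and we tabulate the effect of each by an $O(b)$ time simulation. Assembling a key and applying its effect take a constant number of word operations. The run is completed after $\lceil t/b\rceil$ lookups. $\square$

### 5.2 Implementation of the Procedures

We store a non-decreasing function $f:\{1,\dots,m\}\to\{1,\dots,m\}$ as the string

$$0^{f(1)}\,1\,0^{f(2)-f(1)}\,1\cdots0^{f(m)-f(m-1)}\,1 .$$

It has at most $2m$ bits, and its $q$th one is preceded by exactly $f(q)$ zeros. We store all reach functions this way, and also $\mathrm{first}$ and $\mathrm{end}$. The test $f(1)=2$ inspects the first three bits.

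A counter program can *read* such a function with three counters, holding the numbers of bits, ones, and zeros scanned so far. To evaluate $f(q)$, it advances until it has scanned $q$ ones, and the third counter then holds $f(q)$. Any non-decreasing sequence of $O(m)$ arguments is served in $O(m)$ instructions in total.

A counter program can also *write* such a function, value by value, with one counter $z$ that starts at $0$. To write a value $y\ge z$, it appends a $0$ and increments $z$ until $z=y$, and then it appends a $1$. This also takes $O(m)$ instructions in total.

Let $E_\alpha$ be the $m$-bit string marking the positions that hold a node labeled $\alpha$. By Lemma 1 and (3), the two procedures are as follows.

> $\mathrm{Join}(f,g)$: For $i:=1$ to $m$, write $g(f(i))$.
>
> $\mathrm{Root}(f,\alpha)$: For $i:=1$ to $m$, write $i+1$ if
> $$E_\alpha[i]=1,\qquad f(i)=i,\qquad\text{and}\qquad f(\mathrm{first}(i))=\mathrm{end}(i),$$
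> and write $f(i)$ otherwise.

Give each occurrence of $f$, $g$, $\mathrm{first}$, and $\mathrm{end}$ in these lines its own reader, and keep $i$, $i+1$, and $m$ in counters. The arguments of each reader are non-decreasing, because $f$ and $\mathrm{first}$ are. The written values are non-decreasing, because they form a reach function. Hence both procedures are counter programs that execute $O(m)$ instructions.

It remains to supply $E_\alpha$. For each label $\alpha$ we store a list of the nonzero words of $E_\alpha$ together with their indices. Each position sets at most one bit, so one pass over the pattern sequence builds all the lists in $O(n_T)$ time and space. Before a call to $\mathrm{Root}$, we copy the list for $\alpha$ into a cleared array of $O(m/\log n_T+1)$ words.

### 5.3 Complexity of the Algorithm

**Theorem 3.** *The tree inclusion problem can be solved in $O(n_Pn_T/\log n_T+n_T)$ time and $O(n_T)$ space.*

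*Proof.* The two tables, the lists for the strings $E_\alpha$, and the encodings of $\mathrm{first}$, $\mathrm{end}$, and $r_\theta$ are built in $O(n_T)$ time and space. By Lemma 3, each call to $\mathrm{Join}$ or $\mathrm{Root}$ takes $O(n_P/\log n_T+1)$ time, and so does copying $r_\theta$. By Lemma 2 there are $O(n_T)$ such operations. Each function occupies $O(n_P/\log n_T+1)$ words, and $O(\log n_T)$ functions are stored at once. Together they use $O(n_P+\log n_T)=O(n_T)$ space. $\square$

The main theorem follows because the algorithm of Theorem 2 uses linear space whenever it is the faster of the two.

*Proof of Theorem 1.* A deletion never increases the number of leaves, so if $l_P>l_T$ there is nothing to report. Assume $l_P\le l_T$, and put

$$A=\min\{l_Pn_T,\ n_Pl_T\},\qquad B=\frac{n_Pn_T}{\log n_T}.$$

If $B\le A$, we use Theorem 3. If $A<B$, we use Theorem 2. In the latter case $n_Pl_P\le A<B$, so $l_P\log n_T<n_T$ and the space is $O(n_T)$.

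In both cases the time is $O(\min\{A,B\}+n_T)$. Since $n_T\le l_Pn_T$, this is within each of the three stated bounds. $\square$
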